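# Bounded confidence on bridged networks: a giant opinion cluster at small tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bounded confidence model with tolerance $d$, simulations give about $1/2d$ main opinion clusters, and network topology is commonly thought to change this only moderately. We prove that it can change it completely. For every $m\ge2$ we construct networks of connectivity $2m$ whose mean dispersion index tends to $m(m-1)/((m+1)(m+2))$ as $d\to0$, whereas the $1/2d$ rule gives $0$. The effect is due to a vanishing fraction of the agents. If a few agents may update slowly, the same construction brings any network to complete consensus at every tolerance.

## 1 Introduction

The agents of Deffuant et al. [1] compromise only with agents whose opinion lies within $d$ of their own. Under complete mixing, uniform initial opinions condense into roughly $1/2d$ main clusters [1,3]. The dispersion index $y$, the probability that two random agents end with the same opinion, is then about $2d$.

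Weisbuch [2] simulated the model on scale free networks, with an asymmetric update in which only the listening agent moves (see also [4]). He concluded that a network does not drastically alter the well mixed picture, and that connectivity seems to matter more than topology. Later work is of three kinds.

- **Simulations and mean-field equations.** Fortunato [5] found the threshold for complete consensus to be $1/2$ on every topology he tried. Degree heterogeneity affects the clusters [6,7], while all degree-homogeneous graphons obey the well mixed equation [8].
- **Theorems**, for symmetric updating. The threshold is $1/2$ on the line [9,10]. There are consensus results above $1/2$ on other graphs [11,12], and a mean-field limit on the complete graph [13].
- **Consensus at small tolerance.** Lorenz and Urbig [14] obtain it by prescribing who meets whom. Schawe, Fontaine and Hernández [15] observe in simulations of the Hegselmann–Krause model that bridges of intermediate agents merge distant clusters.

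The last two works are the closest to ours, and the idea of a bridge is that of [15]. We know of no earlier proof that a fixed network, with random encounters and uniform opinions, forms a giant cluster when $d$ is small.

The aim here is to give such a proof, for the asymmetric rule of [2]. We find

$$\langle y\rangle\longrightarrow\frac{m(m-1)}{(m+1)(m+2)}\qquad(N\to\infty,\text{ then }d\to0)$$

on networks of $N$ agents and connectivity $2m$. The limit is $1/6$ at the connectivity 4 used in [2], and is arbitrarily close to 1 for large $m$.

We proceed as follows:

- Section 2 treats a link, a star and a chain.
- Section 3 assembles them into a bridge.
- Section 4 states and proves the two theorems.

## 2 The basic cases: a link, a star and a chain

Initial opinions are independent and uniform on $[0,1]$. A link is *open* if the difference $\Delta$ between its two opinions is less than $d$, and *closed* otherwise. Each agent has a Poisson clock of rate 1. When it rings, the agent *consults* a uniformly chosen neighbour. If their link is open, the agent's opinion $x$ moves toward the neighbour's opinion $x'$:

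$$x\leftarrow x+\mu(x'-x),\qquad 0<\mu\le\tfrac12 .$$

This is the process of [2] in continuous time. We take $d\le1$ and put $\eta=d/100$. The letters $C,c$ denote positive constants, which may depend on $d$ in Sections 2 and 3.

### 2.1 A link

We use the standard convexity argument (compare [11,12]). For convex $\varphi$,

$$\varphi(x+\mu(x'-x))+\varphi(x'+\mu(x-x'))\le\varphi(x)+\varphi(x').\tag{1}$$

If $\varphi$ is a square, the deficit is $2\mu(1-\mu)\Delta^2\ge\mu\Delta^2$. An agent of degree $k_v$ consults each neighbour at rate $1/k_v$. Hence $\sum k_v\varphi(x_v)$ is a supermartingale, $\sum k_vx_v$ is a martingale, and

$$E\int_0^\infty\sum_{\rm open}\Delta^2\,dt\le\mu^{-1}\sum_vk_v .\tag{2}$$

The expected sum of the squared jumps of $v$ is at most $1/k_v$ times the right side.

All moments of the weighted opinion distribution therefore converge, and the jumps tend to 0. The limit distribution has finite support, so every opinion converges. By (2), the limits of two neighbours are equal or at least $d$ apart.

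### 2.2 A star

**Lemma 1.** *Let $v$ have any number of leaves, and let it ignore its other neighbours. From any state, with probability at least $c(\gamma,d,\mu)>0$, it stays forever within $\gamma$ of its present opinion.*

*Proof.* Shift that opinion to 0 and put $\beta=\gamma/10$. Enrol a leaf when it first comes within $\beta$ of $v$. Modify the process so that $v$ ignores unenrolled leaves. By (1),

$$G=\beta^2+x_v^2+k_v^{-1}\sum_{\rm enrolled}x_l^2$$

is a supermartingale between enrolments. Each enrolment multiplies $G$ by at most $1+2/k_v$. So $|x_v|$ reaches $\gamma$ with probability at most $e^2/100<0.1$.

Choose $j$ with $(1-\mu)^jd<\beta$. A leaf with an open link is enrolled if it rings $j$ times before $v$ rings, which has probability $2^{-j}$. It thus spends an expected time at most $2^j$ open and unenrolled.

The integrated rate of the suppressed moves therefore has mean at most $2^j$, and exceeds $2^{j+1}$ with probability at most $1/2$. We may take $c=0.4\exp(-2^{j+1})$. ∎

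### 2.3 An open chain

A *chain* is a path $0,1,\dots,L$ whose inner agents have degree 2. Put $\tau=L^{5/2}$ and $\sigma=L^{-1/11}$. A quantity is *negligible* if it is $O(e^{-L^c})$ for some $c>0$.

**Lemma 2.** *Consider times $t$ such that the chain is open during $[t-\tau,t)$. Let $w_0,w_L$ be the lengths of the ranges of $x_0,x_L$ over $[t-\tau,t]$.*

*(a) Fix $T$ polynomial in $L$. Except with negligible probability, at all such $t\le T$ every link has $\Delta\le\max(w_0,w_L)+\sigma$, and the last link has $\Delta\le w_L+\sigma$.*

*(b) The last link has $\Delta\le w_0+w_L+\alpha V+\beta$, where $V=|x_0-x_L|$ at time $t-\tau$. Here $\alpha,\beta$ depend only on the chain's updates in the window, $E\alpha^2\le2\sigma/L$, and $E\beta$ is negligible.*

*Proof.* Run the same updates from time $t-\tau$, without threshold and with ends fixed at 0 and 1. This is a random average process [17]. Let $u^0$ and $u^1$ be the results when all inner values start at 0 and at 1 respectively. By linearity,

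$$x_i(t)=(1-u^1_i)\,p+u^0_i\,q+(u_i^1-u_i^0)\,b ,\tag{3}$$

where $p$ and $q$ lie in the convex hulls of the ranges of $x_0$ and $x_L$, and $b\in[0,1]$.

Let $u$ be either process. It is nondecreasing in $i$, so its link differences sum to 1. Its mean solves the discrete heat equation, so at time $t$ it differs negligibly from $i/L$.

The function $F=\sum(u_i-i/L)^2\le L$ has drift at most $-\frac\mu2\sum\Delta^2+\mu/L$. A move along a link changes it by at most $2\Delta$. With $Q=\int\sum\Delta^2$, it follows that

$$\exp\Big[\frac{\mu}{16}\Big(F+\frac\mu4Q-\frac{\mu\cdot\text{time}}L\Big)\Big]$$

is a supermartingale. So $Q\le CL^{3/2}$ over the window, except with negligible probability.

Average $u(t)$ over $\ell=\lceil L^{0.9}\rceil$ consecutive inner sites, and form the Doob martingale of this average. The heat kernel is symmetric and substochastic, so the jumps are at most $1/\ell$ and the predictable variation is at most $Q/\ell^2$.

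Freedman's inequality [18] states that a martingale with jumps at most $J$ deviates by $a$, while its predictable variation is at most $v$, with probability at most $2\exp(-a^2/2(v+aJ))$. Take $a=L^{-0.1}$. Monotonicity in $i$ then gives

$$\max_i|u_i-i/L|\le CL^{-0.1}$$

except with negligible probability.

To cover all $t\le T$, use start and end times on a grid of mesh $1/L$. Except with negligible probability, at most $\sqrt L$ updates occur between grid points, and they change the averages by at most $L^{-0.4}$. Now (3) gives (a). It gives (b) with $\alpha=1-u^1_{L-1}$ and $\beta=u^1_{L-1}-u^0_{L-1}$. ∎

### 2.4 Opening a chain

With random initial opinions, a chain has many closed links. We open them by swinging one end.

Let $x_L$ stay in an interval $J$ of length $\eta$, and let $x_0$ alternate between *rests* and *moves*:

- A rest has a level $a$, known when it begins, and $|x_0-a|\le\eta/2$ throughout. It is ended by a Poisson clock of rate $\lambda$. We put $\Lambda=[a-2\eta,a+2\eta]$.
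- During a move, $x_0$ stays in an interval $\Lambda$ of length at most $0.6d$, which contains the intervals $\Lambda$ of the two adjacent rests.

**Lemma 3.** *The following event has probability at most $Cn\lambda L^3$: in the first $n$ rests the level passes $L$ times from $[0,\eta]$ to $[1-\eta,1]$, yet in none of them is the chain open for a time $\tau$.*

*Proof.* We count oscillations, in the manner of Sturm's theorem for the heat equation. A *zigzag* is an increasing sequence of positions whose values alternately rise and fall by at least $\theta=3d/4$. The value at position 0 may be any point of $\Lambda$, and the value at $L$ any point of $J$. Let $S^+\le L$ be the largest number of legs of a zigzag that begins by rising. Define $S^-$ likewise for falling.

*Inner updates do not increase $S^\pm$.* Suppose the updated agent is a peak of a zigzag. Its new opinion lies between its old one and that of a neighbour, so one of these is at least as high and can replace it. That neighbour is not already an adjacent trough, since $|\Lambda|,|J|<\theta$. Troughs are symmetric.

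Shrinking $\Lambda$ does not increase $S^\pm$ either. It remains to study the enlargement of $\Lambda$ at the end of a rest.

Call a state *tidy* in any of three cases:

- all $x_i\ge a-\eta$;
- all $x_i\le a+\eta$;
- the first agent $p$ outside $[a-\eta,a+\eta]$ has a closed link to $p-1$.

*Rests end in tidy states.* Consider untidy states with $x_p<a-\eta$, the others being symmetric. Put $\psi_i=(a-\eta/2-x_i)_+$.

If $J$ lies above $a-\eta/2$, let $q=L$. Otherwise $J$ lies below $a+\eta$. In that case let $q$ be the first agent above $a+\eta$, and stop when there is none. The number of maximal runs of agents above $a+\eta$ then never increases.

By (1), $\sum_{i<q}\psi_i^2$ has drift at most $-\frac\mu2\sum(\psi_{i+1}-\psi_i)^2$, the sum being over the open links before $q$. The only exception is the disappearance of a run. This happens at most $L$ times and adds at most $L$ each time.

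In the untidy states considered, $p<q$ and all links up to $p$ are open, so the last sum is at least $\eta^2/4L$. The expected untidy time in a rest is thus at most $CL^3$. The rest ends during that time with probability at most $C\lambda L^3$.

*Enlarging $\Lambda$ in a tidy state does not increase $S^\pm$, unless both are 0.* Any new zigzag starts in the enlarged $\Lambda$. Its second value is therefore more than $2\eta$ from $a$.

In the third tidy case, say $x_p\ge a+d-\eta$. The second point of the zigzag comes no earlier than $p$. If the zigzag first falls, start it at $p$ instead. If it first rises, start it at the value $a$, and take the higher of $x_p$ and its first peak as peak. Either way an equally long zigzag existed before.

In the first tidy case, all admissible values are at least $a-2\eta$. Any zigzag that first falls can be prefixed by $a-2\eta\in\Lambda$, so $S^+>S^-$. A new zigzag must first rise, and has at most $S^-+1\le S^+$ legs. The second case is symmetric, with $S^->S^+$.

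*Conclusion.* Until both counts vanish, $S^+>S^-$ at levels $a\le\eta$, and $S^->S^+$ at levels $a\ge1-\eta$. Each passage therefore lowers $S^+$, and within $L$ passages both counts vanish during some rest. All opinions on the chain then differ by less than $\theta$ until that rest ends. It lasts a further time $\tau$ with probability at least $1-\lambda\tau$. ∎

## 3 The bridged network and its updating process

Fix $m\ge2$. The network $G_N$ has $m$ *hubs* $h_1,\dots,h_m$, and $s$ *followers*, each linked to all hubs. The remaining agents form the *bridge*:

- a *relay* $z$ with $\lceil N^{0.8}\rceil$ leaves;
- $K=\lceil\log N\rceil$ *anchors*, each linked to $z$ and each with $\lceil N^{0.9}\rceil$ leaves;
- for each $r$, a chain of length $L_r=\lceil N^{100^{r-m-1}}\rceil$ from $z$ to $h_r$.

This is a connected simple graph, with $s=N-o(N)$ and mean degree $2m+o(1)$. From now on $L=L_m\approx N^{0.01}$, $\tau=L^{5/2}$ and $T=2NL^2$. The phrase "with high probability" (w.h.p.) and the symbol $o(1)$ refer to $N\to\infty$ at fixed $d$.

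**Lemma 4.** *Suppose each hub stays in an interval of length $\eta$ until time $N^{0.85}$, and fix $b<1$. Then w.h.p. all chains are open by time $N^{0.84}$. Up to time $T$, chain $r$ then stays open as long as $h_r$ varies by at most $bd$ in every window of length $\tau$.*

*Proof.* W.h.p. no anchor consults $z$ before time $N^{0.85}$. Until then the anchors are independent stars. By Lemma 1, w.h.p. every subinterval of $[0,1]$ of length $\eta/4$ contains an anchor throughout that time.

A *step* is a consultation by $z$ of a neighbour that is not a leaf. Steps have rate $\lambda=O(N^{-0.8}\log N)$. W.h.p., up to time $T$, they are at least $3\tau$ apart, and every leaf rings at least $\tau$ times between two of them.

Let $\gamma=\mu\eta/8$ and suppose $x_z<1-\eta/2$. With probability at least $c/(K+m)$, the next step consults an anchor in $[x_z+\eta/4,x_z+\eta/2]$, and $z$ then moves by less than $\gamma$ until the following step (Lemma 1). This raises $x_z$ by at least $\gamma$. Downward steps are symmetric.

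A *sweep* consists of such steps down to $[0,\eta/2]$, followed by such steps up to $[1-\eta/2,1]$. From any state, the next $C$ steps contain a sweep with probability at least $(\log N)^{-C}$. So w.h.p. the first $L^2$ steps, which end before $N^{0.84}$, contain $L+1$ sweeps.

During an upward step, every leaf of $z$ within $d/2$ of it is drawn to within $2\gamma$ of the opinion that $z$ took at the step. By induction, the rising part of the first sweep leaves no leaf behind. At its end the star of $z$ has width at most $\eta/2$.

Each later step widens the star by less than $d/2$, so its links stay open. The weighted variance of the star is at most $\sum\Delta^2$, so by (1) its mean decays like $e^{-\mu t}$. W.h.p. the width is again at most $\eta/2$ a time $\tau$ after every step up to $T$.

Thus $z$ alternates between moves of duration $\tau$ and rests, as in Section 2.4. It varies by at most $0.6d$ in any window of length $\tau$. Lemma 3 opens every chain, since $L^2\lambda L^3\to0$, and Lemma 2(a) keeps it open. ∎

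## 4 Clustering and merging

A cluster is a maximal set of agents with the same limit opinion. For cluster sizes $s_i$, the dispersion index [2,19] is $y=\sum s_i^2/N^2$. Let $U_1,\dots,U_m$ be the initial opinions of the hubs, and let $R=\max U_i-\min U_i$. The law of $R$ is Beta$(m-1,2)$.

**Theorem 1.** *Fix $m\ge2$, $\mu\in(0,1/2]$ and $\varepsilon>0$. There is $d_0>0$ such that, for every $d<d_0$ and all large $N$, each of the following has probability at least $1-\varepsilon$.*

*(a) On $G_N$, the largest cluster holds a fraction of the agents within $\varepsilon$ of $R$, and $|y-R^2|\le\varepsilon$.*

*(b) On $G_N$ with the bridge removed, $y\le\varepsilon$.*

Since $ER^2=m(m-1)/((m+1)(m+2))$, part (a) gives the formula of the Introduction.

**Theorem 2.** *To any network of $n$ agents one can add $o(n)$ agents, of whom $O(\log n)$ have slower clocks, so that for every $d\in(0,1]$ and $\mu\in(0,1/2]$ all agents reach the same opinion with probability tending to 1 as $n\to\infty$.*

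In Theorem 1, the open chains draw the hubs together, and the hubs collect the followers they pass. We must show that they almost never move fast enough to break a chain or to drop their followers. Constants no longer depend on $d$.

### 4.1 Confinement of the hubs

A *push* is a consultation of its chain by a hub. An *episode* runs from one push to the next, the first beginning at time 0. We weight agent $v$ by $k_v/(s+1)$.

Choose a set $H$ of hubs, an interval $I$ containing their opinions, and a set of followers called *members*. By default these are the followers in $I$. A member leaves when it moves toward a hub outside $H$. A non-member *enters* when it moves toward a hub of $H$.

**Lemma 5.** *Start at a stopping time. Stop no later than the next push, and no later than the first time a hub of $H$ is at distance at least $d$ from $I$. Let $e$ be the expected number of entries divided by $s$. Let $\Phi_0$ be the weighted sum of the members' initial distances to $I$.*

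*(a) The expected final distance from $I$ of a hub of $H$ is at most $\Phi_0+Cde$.*

*(b) If $\Phi_0=0$ and $|I|\le2d$, the expected sum of the squared jumps of $H$ is at most $C(|I|^2+d^2e)$.*

*(c) Part (a) holds across pushes if one adds $o(1)$ and the expected total size of the pushes on hubs outside $H$.*

*Proof.* Take the weighted sum of ${\rm dist}(x,I)$ over $H$ and the members. Links within this set contribute no positive drift, by (1), and departures lower the sum. An open link from $H$ to a non-member contributes drift at most $3d/(s+1)$, and produces entries at rate $1/m$. This gives (a).

For (b), use the squared distance to a point of $I$. The deficit in (1) bounds the squared jumps along links to members, and the other links contribute at most $Cd^2e$.

For (c), add the bridge, whose weight is $o(1)$, to the sum. A link from the bridge to a hub outside $H$ contributes drift at most $\mu\Delta/(s+1)$. This is also the rate at which that hub accumulates pushes. ∎

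With Markov's inequality, (a) bounds the probability that a hub reaches a given distance from $I$.

Put $\xi=\mu\eta$. In the first episode, take $H=\{h_i\}$ and $I=\{U_i\}$. If the $U_i$ are $5d$ apart, then $e\le3d$, so each hub stays within $\xi$ of $U_i$ with probability $1-Cd$. W.h.p. this episode lasts beyond $N^{0.85}$, so Lemma 4 applies.

Without the bridge, the first episode never ends. At most $3mds$ followers ever move, and the others keep distinct opinions. This proves Theorem 1(b).

### 4.2 The state at a push

Put $\sigma_0=N^{-0.1}$. W.h.p. there are at most $CL^2$ pushes before $T$, and just before each of them:

- at most $N^{0.7}$ links have $\Delta\in[\sigma_0,d)$;
- the hubs and $z$ have varied by at most $\sigma_0$ during the last time $\tau$.

Indeed, pushes have rate $m/(s+1)$. By (2), the expected number of pushes at which $\sum_{\rm open}\Delta^2>N^{1/2}$ is $O(N^{-1/2})$. The squared jumps of $z$ and the hubs have expected sum $O(N^{0.2})$. So the expected number of pushes at which this sum, over the last time $\tau$, exceeds $N^{-1/2}$ is $O(\tau N^{-0.3})$. Apply Cauchy–Schwarz to the at most $2\tau$ jumps of each of these agents in such a window.

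While the chains are open, Lemma 2(a) bounds each push on $h_r$ by $\sigma_0+L_r^{-1/11}$. An open chain satisfies $V^2/L_r\le\sum\Delta^2$, so Lemma 2(b) and (2) give

$$E\sum(\text{push})^2\le CL^2\sigma_0^2+CL_1^{-1/11}+o(1)=o(1).\tag{4}$$

Just before a push, a follower is:

- *stray* if one of its links has $\Delta\in[\sigma_0,d)$;
- *attached* to a hub if it is not stray and is within $\sigma_0$ of that hub;
- *loose* if all its links are closed.

A loose follower that has moved before is *lost*. Summed over all pushes, the number of strays is $o(s)$.

For $r\ge2$, let $[a_r,b_r]$ be the interval spanned by $U_1,\dots,U_r$. Let $H_r$ be the set of all hubs that start in it, and put

$$c_r=\frac{\sum_{h_i\in H_r}U_i+m(b_r^2-a_r^2)/2}{|H_r|+m(b_r-a_r)} .$$

Almost surely $c_r$ differs from every $U_i$. Indeed, it lies in $(a_r,b_r)$, and it depends on an interior $U_i$ affinely with slope less than 1.

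Choose $\delta>0$ so that, with probability $1-\varepsilon$, the $U_i$ are $\delta$ apart and each $c_r$ is $\delta$ from all of them. We condition on such values.

The hubs are grouped into *camps*, initially singletons. We show that just before each push, until only one camp remains:

**(A)** The hubs of a camp are within $2\sigma_0$ of each other, and different camps are at least $d-o(1)$ apart.

**(B)** If two camps are within $5d$, they are within $C\sqrt d$ of some $U_i$ or $c_r$, and no third camp is within $5d$ of either.

A camp is thus *isolated* or belongs to a *pair*. Hubs will be seen to move by less than $d$ per episode, so distinct isolated camps and pairs share no moving follower.

We follow the process up to the first failure of any assertion in Sections 4.2–4.5, and bound the probability of each kind of first failure. Each estimate may therefore use all the assertions up to that time. The constants $\kappa,\rho,n_0$ below are chosen after $\varepsilon$ and $\delta$, and before $d$.

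### 4.3 Outliers and isolated camps

Let $I_X$ be the interval spanned by camp $X$ and its attached followers just after the push. Its length is $o(1)$. The camp *slips* when one of its hubs first gets a distance $\xi$ from $I_X$. A follower *wakes* in an episode if it starts unattached and moves.

A follower that moves toward a hub lands within $(1-\mu)d$ of it. If there is no slip, it cannot be loose at the next push. Attached followers will be seen to keep an open link even after a slip. So a follower becomes lost only by being stray, or by being unattached within $4d$ of a slip.

Stop at the $n_0$-th slip. Unmoved followers have their initial uniform distribution as an upper bound, so losses number at most $Cds$ in all. For small $d$, using (B) in the last item:

- an interval of length $\ell$ contains at most $(\ell+Cd)s$ unattached followers;
- there are at most $2s$ wakings in all;
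- at most $C\sqrt d\,s$ wakings are caused by pairs.

For an isolated camp, entries are wakings. By Lemma 5(a), the expected number of slips of isolated camps is at most $Cd/\xi=C$, with $C$ independent of $n_0$. A slip in a pair will merge two camps, so there are fewer than $m$ of those. Choose $n_0$ so that it is reached with probability at most $\varepsilon$.

Just after an isolated camp slips, it lies with its attached followers in an interval of length at most $d/2+2\xi+o(1)$. Apply Lemma 5(a) to this interval, with $e\le Cd$. Except with probability $Cd$, the camp stays within $\xi$ of it for the rest of the episode. It then varies by less than $0.6d$, and its attached followers keep open links.

### 4.4 Pairs of camps

Let $X,Y$ be a pair, and let $g$ be the distance between $I_X$ and $I_Y$. Fix a small $\rho$ with $\rho d<\xi$.

**Wide pairs: $g\ge d+4\rho d$.** Stop when either camp gets $\rho d$ from its interval. Until then no attached follower can change camp. A waking follower enters a bounded expected number of times, since a bounded number of consecutive moves toward one hub puts it out of range of the other camp.

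By Lemma 5(a), this stop occurs in some episode with probability at most $C\sqrt d$. So wide pairs do not slip.

**Tight pairs: $g<d+4\rho d$.** Let $I^+$ be the $\rho d$-neighbourhood of the interval spanned by $I_X$ and $I_Y$. Its length is less than $d+7\rho d$. Apply Lemma 5(a) to $X\cup Y$. Except with total probability $C\sqrt d$, the hubs stay in $I^+$ up to and including the first slip.

The *depth* of an opinion in $I^+$ is its distance to the nearer end. An agent of depth at least $7\rho d$ is in range of all of $I^+$. A move inside $I^+$ leaves an agent with at least half its own depth, and at least $\mu$ times the depth of the agent consulted.

*Before a slip.* Suppose a follower has open links to both camps. It is at least $0.49d$ from $I_X$ or from $I_Y$, and a consultation of it by that camp would cause a slip. This occurs at rate at least $1/(s+1)$. Tight pairs slip at most $m$ times, so followers make at most $m(s+1)$ expected moves while in range of both camps.

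Every change of camp is such a move. Apply Lemma 5 to each camp in each episode, stopping at a slip only in the case of pairs. Summing over all camps and episodes gives

$$\sum e\le C.\tag{5}$$

A follower is *transferred* if it passes from being attached to $X$ to being attached to $Y$ in an episode without slip. Its first move toward $Y$ gives it depth at least $\mu d/2$, and it ends at depth at most $7\rho d$. So it makes at least $\log_2(\mu/14\rho)$ moves in range of both camps. For small $\rho$, with probability $1-\varepsilon$, at most $\delta s/4$ followers are ever transferred.

Now take two hubs that are consecutive in opinion and are within $2d$ of each other. All but $Cds$ of the followers that started between them have been in range of one of them at a push. Discard those that were ever stray, lost, transferred or woken by a pair. The rest are attached to the camps of these two hubs. Hence:

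**(P)** Every tight pair, and every camp with two or more hubs, has at least $\delta s/4$ attached followers.

*After a slip.* The slipping hub has depth at least $\xi$. Call the followers now in $I^+$ *inner*. By (P), there are at least $\delta s/4$ of them.

Choose $t_1$ and $j$, depending only on $m,\varepsilon,\delta$, so that with probability $1-\varepsilon$ the following hold during the next time $2t_1$:

- each hub rings at most $j$ times;
- all but a fraction $\varepsilon$ of the inner followers consult the slipping hub in the first half, and ring at most $j$ times in all;
- every other hub of the pair consults one of these followers in the second half.

Except with probability $Cd$, there is no push in this period, and the pair consults no other follower in its range.

Put $\kappa d=\mu^28^{-j}\xi$ and require $\rho\le\kappa/20$. The consultations listed are then along open links. At the end, all hubs of the pair and all the listed followers have depth at least $\kappa d$.

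Apply Lemma 5(a) to the interval of depths at least $\kappa d$, with the inner followers as members. Here $\Phi_0\le m\varepsilon\kappa d$ and $e\le Cd$. Except with probability $2m^2\varepsilon+Cd$, the hubs keep depth at least $\kappa d/2$ until the next push.

All their links to inner followers then stay open. No hub has come within $\kappa d/2$ of the opposite end of $I^+$, so each varies by at most $(1-\kappa/10)d$ in the episode. We merge $X$ and $Y$ into one camp.

**Consequences.** In every case, Lemma 4 keeps the chains open, with $b=1-\kappa/20$. Camps also keep their order.

At the next push, (P) gives each camp of several hubs a non-stray follower with open links to all of them. These hubs are therefore within $2\sigma_0$ of each other. For a tight pair that did not slip, (P) gives a follower attached to one camp, and its links to the other camp are closed. All other camps are clearly $d$ apart. This proves (A).

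### 4.5 Where the camps meet

Put $T_1=0$ and $T_r=NL_r^2$ for $r\ge2$. *Stage $r$* consists of the episodes that begin between $T_{r-1}$ and $T_r$. We need four facts.

**(i) By the end of stage $r$, the hubs $h_1,\dots,h_r$ are in one camp.** Two of them are at least $d/2$ apart until the episode in which they merge. Their two chains then contribute at least $d^2/8L_r$ to the integrand in (2). Since $T_r/L_r\gg N$, w.h.p. this cannot last until $T_r$.

**(ii) Up to the end of stage $r$, a hub $h_i$ with $i>r$ stays within $2\sqrt d$ of $U_i$ as long as it is alone in its camp.** Its pushes total at most $CL_r^2(\sigma_0+L_{r+1}^{-1/11})=o(1)$. By Lemma 5(a) and (5), its other displacements from push to push have expected total at most $Cd+o(1)$. The claim fails with probability at most $C\sqrt d$.

Call such hubs *passive*. They never meet each other. By (i), at most two camps in stage $r$ are not passive.

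**(iii) Up to the end of stage $r$, the hubs of $H_r$ stay within $d$ of $[a_r,b_r]$.** The other hubs are passive and far away. Lemma 5(c) applies with $e\le5d$, and the claim fails with probability at most $Cd$.

**(iv) The martingale $\sum k_vx_v/(s+1)$ stays within $\sqrt d$ of its initial value.** Agents other than hubs have degree $O(N^{0.9})$, so by (2) they contribute $o(1)$ to its variance. Pushes contribute $o(1)$ by (4).

The remaining jumps of the hubs contribute $Cd^2+o(1)$. This follows from Lemma 5(b), (4) and (5), using the interval $I^+$ after each slip of a pair. By Doob's inequality, the claim fails with probability at most $Cd$.

Suppose now that in stage $r$ the two non-passive camps are within $20d$ of a point $x$. They contain the two extreme hubs of $H_r$, so all of $H_r$ is within $Cd$ of $x$. All but $Cds$ of the followers that started in $[a_r,b_r]$ have been in range at a push, and are attached to $H_r$.

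By (ii) and (iii), all other hubs and followers have moved by at most $C\sqrt d$, apart from $Cds$ followers. A hub has weight 1 and the followers have total weight $m+o(1)$. So (iv) gives

$$|x-c_r|\le C\sqrt d .$$

In particular, $x$ is far from every passive hub. Any other pair of camps within $5d$ includes a passive hub, and so lies near some $U_i$. This proves (B).

### 4.6 The final cluster

By (i), all hubs form one camp at some push before $T$. At least $(R-Cd)s$ followers are then attached to it.

Apply Lemma 5(c) to all hubs for all remaining time, with $e\le Cd$. Except with probability $Cd$, they stay within $d/4$ of their present interval forever. The links to their attached followers then keep differences below $0.6d$, so all these agents have the same limit.

By (iii), followers that started more than $3d$ from $[a_m,b_m]$ never move, and they keep distinct opinions. The largest cluster therefore has size $(R+O(d))N$, and $y=R^2+O(d)$.

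The total probability of failure is at most $C'\varepsilon+C\sqrt d+o(1)$, where $C'$ depends only on $m$. Since $\varepsilon$ was arbitrary, Theorem 1 follows. ∎

### 4.7 Complete consensus with a few slow agents

We now prove Theorem 2. Unequal activity levels were studied numerically in [16].

Add a relay $z$, with clock rate $n^{-10}$, linked to all $n$ original agents. Add $K=\lceil\log n\rceil$ anchors with clock rate $n^{-12}$. Join each anchor to $z$ by a direct link and by a chain of length $L=\lceil n^{0.01}\rceil$. Section 2.1 remains valid with $k_v$ divided by the clock rate, so the right side of (2) is $O(n^{12}K)$. We work up to time $n^{13}$.

While $z$ is fixed, $\sum k_v(x_v-x_z)^2$, summed over the original agents, is at most $n^2$. By (1), it loses at least $\mu\Delta^2$ per unit time on each open link to $z$. So between two updates of $z$, the expected time during which one of these links has $\Delta\in[n^{-2},d)$ is $O(n^6)$. There are $O(n^3)$ updates. W.h.p., at each of them, every original agent is within $n^{-2}$ of $z$ or out of its range.

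W.h.p. the anchors do not move during the first $n^{1.1}$ updates of $z$, and they meet every interval of length $\eta/4$. In that period, consultations of original agents move $z$ by $o(1)$ in total, and at least $L^2$ other consultations occur. As in Lemma 4, $z$ makes $L+1$ sweeps, and Lemma 3 opens all chains.

Updates of $z$ or of an anchor are smaller than $d/2$, and w.h.p. those of any one agent are more than $\tau$ apart. So Lemma 2(a) keeps the chains open.

At an update with $x_z\le\eta$, no original agent is more than $n^{-2}$ below $z$. This remains true at all later updates, because a move of $z$ leaves every lower original agent in range. The same holds above $z$ after a visit to $[1-\eta,1]$. So after one sweep, all links from $z$ to original agents stay open.

By (2), w.h.p. there is a time in $[n^{12},n^{13}]$ at which $\sum_{\rm open}\Delta^2\le n^{-1/2}$. All opinions are then within $(Ln^{-1/2})^{1/2}=o(1)$ of $x_z$. Their range never grows, so they converge to a common limit. ∎

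## 5 Conclusions

Topology can alter the bounded confidence model as much as the dispersion index allows.

- At fixed connectivity and arbitrarily small tolerance, one cluster can hold nearly the whole population. The $1/2d$ rule is not a general property of networks.
- Connectivity does not determine the outcome. Two networks with the same limiting connectivity, differing by $o(N)$ agents, have $y\approx0$ and $y\approx R^2$.
- With a few slow agents, the threshold for complete consensus drops to 0. This applies to an extension of any network, including the scale free networks and lattices of [2].

These results have limits. The networks are constructed for the purpose, merging takes a time polynomial in $N$, and $d_0$ is not explicit. We do not determine the clusters of an unmodified Barabási–Albert network. Theorem 2 uses unequal rates and asymmetric updating, so it does not settle the conjecture of [5] in its original form.
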